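\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{demo}{\noindent\emph{\textbf{Proof:}}}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\it $\bullet$ #1}\par\noindent}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\noindent}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Op}{\mathrm{Op}_h}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of exponential decay for damped waves on $\RR^d$
under geometric control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burq and Joly proved that the geometric control condition makes the damped
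Klein--Gordon semigroup on $\RR^d$ decay exponentially, for a variable metric
and a uniformly continuous damping. We give a short, direct and self-contained
proof of this theorem. High frequencies are handled by one explicit identity
between functions on phase space, and low frequencies by an integration by
parts in a ball. A few more lines give logarithmic decay under a weaker
geometric hypothesis.

\medskip

Nous donnons une preuve courte, directe et autonome du th\'eor\`eme de Burq et
Joly sur la stabilisation exponentielle de l'\'equation de Klein--Gordon dans
$\RR^d$. Elle repose sur une identit\'e explicite dans l'espace des phases et
sur une int\'egration par parties dans une boule.
\end{abstract}

\section{Introduction}

This note gives a new proof of a theorem of Burq and Joly \cite{BJ} on damped
waves. For the flat metric, the statement reads as follows.

\begin{theorem}\label{th-flat}
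Let $\gamma\geq0$ be bounded and uniformly continuous on $\RR^d$. Suppose that
the integrals of $\gamma$ over all segments of some fixed length have a
positive lower bound. Then the energy of the solutions of
$\partial_t^2u+\gamma(x)\partial_tu=\Delta u-u$ decays at a uniform
exponential rate.
\end{theorem}

\subsection{The equation:}
The general setting is the following. Let $d\geq1$, and write $\Cc_b^\infty$
for the smooth functions whose derivatives of each order, including order zero,
are bounded. Throughout, $K\in\Cc_b^\infty(\RR^d,\mathcal M_d(\RR))$ is a field
of symmetric matrices with
$$K_{\inf}|\xi|^2\leq g(x,\xi):=K(x)\xi\cdot\xi\leq K_{\sup}|\xi|^2,
\qquad K_{\inf}>0,$$
and $\gamma\in L^\infty(\RR^d)$ is non-negative. With
$\Delta_K=\div(K\nabla\,\cdot\,)$, we study
\begin{equation}\label{eq}
\partial_t^2u+\gamma(x)\partial_tu=\Delta_Ku-u,\qquad
(t,x)\in\RR_+\times\RR^d.
\end{equation}
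We write $\|\cdot\|$ and $\langle\cdot|\cdot\rangle$ for the norm and scalar
product of $L^2(\RR^d)$. The energy space is $X=H^1\times L^2$, where
$\|u\|_{H^1}^2=\int K\nabla u\cdot\nabla\bar u+|u|^2$. The operator
$$A(u,v)=(v,\Delta_Ku-u-\gamma v),\qquad D(A)=H^2\times H^1,$$
is a bounded perturbation of a skew-adjoint one, so it generates a semigroup
$e^{At}$. For $U_0\in D(A)$, the solution $U=(u,\partial_tu)=e^{At}U_0$
satisfies
\begin{equation}\label{energy}
\frac{d}{dt}\|U(t)\|_X^2=-2\int_{\RR^d}\gamma|\partial_tu|^2\,dx\leq0.
\end{equation}

\subsection{Geometric control and decay:}
Let $\varphi_t$ be the flow of the Hamiltonian field
$(\partial_\xi g,-\partial_xg)$ on $\RR^{2d}$. It preserves $g$, and for every
smooth function $a$,
\begin{equation}\label{flow}
\partial_t(a\circ\varphi_t)=\{g,a\circ\varphi_t\},\qquad\text{where }
\{g,a\}=\partial_\xi g\cdot\partial_xa-\partial_xg\cdot\partial_\xi a.
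\end{equation}
Functions of $x$ alone or of $\xi$ alone are also viewed as functions on
$\RR^{2d}$. We set $\Sigma=\{g=1\}$.

\head{Earlier work:}
On compact manifolds, the link between rays and exponential decay is due to
Rauch and Taylor \cite{RT} and to Bardos, Lebeau and Rauch \cite{BLR}.
Logarithmic decay without a condition on the rays goes back to Lebeau
\cite{Leb} and Burq \cite{Burq}.

Burq and Joly \cite{BJ} treated $\RR^d$. They apply the
Gearhart--Pr\"uss--Huang theorem and bound the resolvent by contradiction. At
high frequencies they use the semiclassical Weyl calculus, with a parametrix, a
positive commutator and a transfer of estimates from $L^2$ to $H^1$. At low
frequencies they derive a global Carleman estimate from G\aa rding's inequality
and H\"ormander's sub-ellipticity condition. Its weight is built by moving
infinitely many critical points into the damped region with a diffeomorphism.

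Wang \cite{Wang} extended this strategy to manifolds with cylindrical or conic
ends, using several weights. Green, Jaye and Mitkovski \cite{GJM} obtained
Theorem \ref{th-flat} from an uncertainty principle for annuli, based on a
Remez inequality, and from the Gearhart--Pr\"uss theorem. Their argument is
not microlocal, but it is specific to constant coefficients.

\head{Main results:}
We prove the main theorem of \cite{BJ} under its original hypotheses. Theorem
\ref{th-flat} is the case $K=Id$.

\begin{theorem}\label{th-main}
Suppose that $\gamma$ is uniformly continuous and that, for some $T,\alpha>0$,
\begin{equation}\tag{GCC}
\frac1T\int_0^T\gamma\circ\varphi_t\,dt\geq\alpha\quad\text{on }\Sigma.
\end{equation}
Then there are $M,\lambda>0$ such that
$\|e^{At}\|_{\mathcal L(X)}\leq Me^{-\lambda t}$ for all $t\geq0$.
\end{theorem}

As a by-product, we get the logarithmic decay of \cite{BJ} in the following
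form. Note that $D(A^k)=H^{k+1}\times H^k$ if $k=1$ or if
$\gamma\in\Cc_b^\infty$.

\begin{theorem}\label{th-log}
Suppose that there are $L,r,\gamma_0>0$ and $Z\subset\RR^d$ such that
\begin{equation}\tag{NCC}
\bigcup_{z\in Z}B(z,L)=\RR^d\qquad\text{and}\qquad
\gamma\geq\gamma_0\ \text{ on }\bigcup_{z\in Z}B(z,r).
\end{equation}
Then, for each integer $k\geq1$, all $U_0\in D(A^k)$ and all $t\geq0$,
$$\|e^{At}U_0\|_X\leq\frac{C_k}{(\log(2+t))^k}\,\|U_0\|_{D(A^k)}.$$
\end{theorem}

\head{Remarks:}
i) \emph{What is simpler.} The main point is that no positivity of operators
is needed at high frequencies. Under (GCC), any cutoff $\theta(\xi)$ can be
written explicitly as
$$\theta=\underline\gamma\,a_1+(g-1)^2a_1+\{g,a_2\},
\qquad 0\leq\underline\gamma\leq\gamma.$$
Test this identity on a normalised approximate eigenfunction which is small
where the damping acts. Each term on the right is small, whereas the left side
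is not. This replaces the parametrix and the positive commutator argument.
Moreover, $a_1$ and $a_2$ have bounded support in $\xi$. The corresponding
operators are thus averages of translations, for which Minkowski's inequality
and Taylor's formula suffice.

At low frequencies we still prove a Carleman inequality, but only in a ball,
with an explicit radial weight. No global weight has to be constructed.
Finally, one application of Plancherel's theorem replaces the abstract
semigroup theorems. Apart from the well-posedness of \eqref{eq} and basic real
analysis, everything we use is proved below.

\smallskip\noindent
ii) \emph{What is borrowed.} The separation of frequencies, the smoothing of
$\gamma$ and the use of (NCC) at low frequencies follow \cite{BJ}. The
reciprocal of the average of the damping along rays, which defines $a_1$ and
$a_2$, appears in the work of Dehman and Lebeau \cite{DL} on the optimal control
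operator; see also \cite{LL}. The computations of the appendix are classical,
and the norm used there is that of Lions and Paul \cite{LP}. The integration by
parts of Section \ref{s-low} is the method of Fursikov and Imanuvilov
\cite{FI}. Summing local estimates over a covering is a familiar step in
proofs of spectral inequalities, see for instance \cite{BM}. The time cutoff
of Section \ref{s-proof} is adapted from Burq and Zworski \cite{BZ} and Miller
\cite{Miller}.

\section{Proof of Theorem \ref{th-main}}\label{s-proof}

For $\mu\in\RR$, set $P_\mu=\Delta_K-1+\mu^2$. The next two estimates, in which
$u\in H^2(\RR^d)$ is arbitrary, are proved in Sections \ref{s-high} and
\ref{s-low}.

\begin{prop}\label{p-high}
Under the hypotheses of Theorem \ref{th-main}, there are $C,\mu_0>0$ such that
$$\|u\|\leq C\big(|\mu|^{-1}\|P_\mu u\|+\|\gamma u\|\big)
\qquad\text{for }|\mu|\geq\mu_0.$$
\end{prop}

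\begin{prop}\label{p-low}
Under (NCC), there is $C>0$ such that
$$\|u\|\leq Ce^{C|\mu|}\big(\|P_\mu u\|+\|\gamma u\|\big)
\qquad\text{for all }\mu\in\RR.$$
\end{prop}

\step{First step: one estimate for all frequencies.}
The hypotheses of Theorem \ref{th-main} imply (NCC) with
$Z=\{\gamma\geq\alpha\}$. Indeed, every ray in $\Sigma$ meets $Z$ within time
$T$ and has speed $|2K\xi|\leq2\sqrt{K_{\sup}}$. By uniform continuity,
$\gamma\geq\alpha/2$ within a fixed distance of $Z$.

Since $\|u\|_{H^1}^2=\mu^2\|u\|^2-\langle P_\mu u|u\rangle
\leq\mu^2\|u\|^2+\|P_\mu u\|\|u\|_{H^1}$, we always have
\begin{equation}\label{H1}
\|u\|_{H^1}\leq|\mu|\,\|u\|+\|P_\mu u\|.
\end{equation}
It follows that
\begin{equation}\label{stat}
\|u\|_{H^1}^2+\|\mu u\|^2\leq C_\mu\big(\|P_\mu u\|^2+\|\gamma\mu u\|^2\big),
\end{equation}
where $C_\mu$ is bounded under the hypotheses of Theorem \ref{th-main}, and
$C_\mu\leq Ce^{c|\mu|}$ under (NCC) alone. For $|\mu|\leq1/2$ this comes from
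\eqref{H1}, which then gives $\|u\|_{H^1}\leq2\|P_\mu u\|$. For $|\mu|\geq1/2$
it comes from \eqref{H1} and the propositions.

\step{Second step: Fourier transform in time.}
Let $U=(u,\partial_tu)=e^{At}U_0$ with $U_0\in D(A)$. Fix a smooth
$\chi_0:\RR\to[0,1]$, equal to $0$ for $t\leq1/2$ and to $1$ for $t\geq1$. For
$S\geq2$, put
$$\chi(t)=\chi_0(t)\chi_0(S+2-t),\qquad w=\chi u,\qquad W=(w,\partial_tw).$$
Then $\gamma\partial_tw=\chi'\gamma u+\chi\gamma\partial_tu$ and
$$F:=(\partial_t^2-\Delta_K+1)w=\chi''u+2\chi'\partial_tu-\chi\gamma\partial_tu.$$
The derivatives of $\chi$ are supported in two unit intervals. By
\eqref{energy}, $\|U(t)\|_X$ is non-increasing and
$\int_0^\infty\|\gamma\partial_tu\|^2dt\leq\|\gamma\|_\infty\|U_0\|_X^2$.
Hence, with $C$ independent of $S$,
\begin{equation}\label{source}
\int_\RR\big(\|F\|^2+\|\gamma\partial_tw\|^2\big)dt\leq C\|U_0\|_X^2.
\end{equation}
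The Fourier transforms in $t$ satisfy $P_\mu\widehat w(\mu)=-\widehat F(\mu)$,
so \eqref{stat} gives
\begin{equation}\label{hat}
\|\widehat W(\mu)\|_X^2\leq
C_\mu\big(\|\widehat F(\mu)\|^2+\|\gamma\widehat{\partial_tw}(\mu)\|^2\big).
\end{equation}
Here $C_\mu$ is bounded and $W=U$ on $[1,S+1]$. By Plancherel's theorem,
$$S\,\|U(S+1)\|_X^2\leq\int_\RR\|W\|_X^2\,dt\leq C\|U_0\|_X^2.$$
As $D(A)$ is dense, $\|e^{A(S+1)}\|_{\mathcal L(X)}\leq1/2$ for a large $S$.
Iterating this bound proves Theorem \ref{th-main}.

\section{Proof of Theorem \ref{th-main}: high frequencies}\label{s-high}

We prove Proposition \ref{p-high}. Let $\Sc$ be the space of smooth functions
$a(x,\xi)$ such that $(1+|\xi|)^N\partial_{x,\xi}^\beta a$ is bounded on
$\RR^{2d}$ for all $N$ and $\beta$.

Choose $\delta>0$ such that $|\gamma(x)-\gamma(y)|\leq\alpha/4$ when
$|x-y|\leq\delta$. Let $\underline\gamma$ be the convolution of
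$\max(\gamma-\alpha/4,0)$ with a smooth probability density supported in
$B(0,\delta)$. Then
$$\underline\gamma\in\Cc_b^\infty\qquad\text{and}\qquad
\max(\gamma-\alpha/2,0)\leq\underline\gamma\leq\gamma,$$
so $\underline\gamma$ satisfies (GCC) with constant $\alpha/2$.

\begin{lemma}\label{l-id}
For every $\theta\in\Cc_c^\infty(\RR^d_\xi)$, there are $a_1,a_2\in\Sc$ such
that
\begin{equation}\label{identity}
\theta=\underline\gamma\,a_1+(g-1)^2a_1+\{g,a_2\}.
\end{equation}
\end{lemma}
\begin{demo}
Set $q=\underline\gamma+(g-1)^2$ and $Q=\int_0^{2T}q\circ\varphi_t\,dt$. The
function $Q$ has a positive lower bound on $\RR^{2d}$. Indeed, if
$g(x,\xi)=s^2$ with $1/2\leq s\leq2$, the homogeneity of $g$ gives
$$Q(x,\xi)\geq\frac1s\int_0^{2sT}\underline\gamma(\varphi_t(x,\xi/s))\,dt
\geq\frac{\alpha T}4.$$
Otherwise $(g-1)^2\geq9/16$ along the whole trajectory. We may therefore define
$$b_t=(\theta/Q)\circ\varphi_{-t},\qquad a_1=\int_0^{2T}b_t\,dt,\qquad
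a_2=\int_0^{2T}\!\!\int_0^t(qb_t)\circ\varphi_s\,ds\,dt.$$
By \eqref{flow},
$$\{g,a_2\}=\int_0^{2T}\big((qb_t)\circ\varphi_t-qb_t\big)dt
=\frac\theta Q\int_0^{2T}q\circ\varphi_t\,dt-qa_1=\theta-qa_1.$$
Finally, $\theta$, $a_1$ and $a_2$ are supported in an invariant set $\{g<R\}$.
On this set $\xi$ is bounded, and so are $q$, the Hamiltonian field and all
their derivatives. By Gronwall's lemma, each derivative of $\varphi_t$ of order
at least one is bounded there for $|t|\leq2T$. Hence $a_1,a_2\in\Sc$.
\end{demo}

To test \eqref{identity} on a function, we set, for $a\in\Sc$ and $0<h\leq1$,
\begin{equation}\label{op}
\Op(a)u(x)=\int_{\RR^d}\tilde a(x,y)\,u(x+hy)\,dy,\qquad
\tilde a(x,y)=\frac1{(2\pi)^d}\int_{\RR^d}e^{-iy\cdot\xi}a(x,\xi)\,d\xi.
\end{equation}
Clearly $\Op(\underline\gamma a)=\underline\gamma\,\Op(a)$, and $\Op(\theta)$
is the Fourier multiplier $\theta(h\xi)$. Let $G_h=-h^2\Delta_K$. We check in
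the appendix that $\Op(a)$ is bounded on $L^2$ uniformly in $h$, preserves
$H^2$, and satisfies on $H^2$
\begin{equation}\label{calc}
\Op(a)G_h=\Op(ga)+\Oc(h),\qquad [G_h,\Op(a)]=-ih\,\Op(\{g,a\})+\Oc(h^2).
\end{equation}
The remainders are measured in $\mathcal L(L^2)$.

\medskip\noindent\emph{\textbf{Proof of Proposition \ref{p-high}:}}
Let $h=1/|\mu|\leq1$ and $\|u\|=1$. Put
$$\varepsilon=h+h\|P_\mu u\|+\|\gamma u\|,\qquad
\ell(a)=\langle\Op(a)u|u\rangle.$$
The function $f=(G_h-1)u=-h^2(P_\mu u+u)$ satisfies $\|f\|\leq h\varepsilon$.
For each fixed $a\in\Sc$, \eqref{calc} and the symmetry of $G_h$ give
\begin{align*}
\ell(\underline\gamma a)&=\langle\Op(a)u|\underline\gamma u\rangle
=\Oc(\varepsilon),\\
\ell((g-1)a)&=\langle\Op(a)f|u\rangle+\Oc(h)=\Oc(\varepsilon),\\
\ell(\{g,a\})&=\frac ih\big(\langle\Op(a)u|f\rangle
-\langle\Op(a)f|u\rangle\big)+\Oc(h)=\Oc(\varepsilon).
\end{align*}
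Fix a non-negative $\theta\in\Cc_c^\infty(\RR^d)$ equal to $1$ where
$K_{\inf}|\xi|^2\leq4$. By \eqref{identity}, $\ell(\theta)=\Oc(\varepsilon)$.
On the other hand, $\theta(\xi)\geq1-K_{\inf}|\xi|^2/4$, so
$$\ell(\theta)\geq1-\frac{K_{\inf}}4\|h\nabla u\|^2
\geq1-\frac14\langle G_hu|u\rangle\geq\frac34-\frac{h\varepsilon}4.$$
Thus $\varepsilon\geq c$ for a constant $c>0$ independent of $u$ and $h$. When
$h\leq c/2$, this gives $h\|P_\mu u\|+\|\gamma u\|\geq c/2$, as required.
\hfill$\square$

\section{Proof of Theorem \ref{th-main}: low frequencies}\label{s-low}

We prove Proposition \ref{p-low}, assuming only (NCC). Replace $Z$ by a maximal
$1$-separated subset and enlarge $L$. Then (NCC) still holds, $r\leq L$, and the
balls $B(z,3L)$, $z\in Z$, have bounded overlap.

\begin{lemma}\label{l-carl}
There are $\nu,C>0$ with the following property. Let $z\in\RR^d$,
$\Phi(x)=e^{-\nu|x-z|^2}$, $\mu\in\RR$ and $\tau\geq C(1+|\mu|)$. Then every
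$w\in H^2$ with compact support in $B(z,3L)$ satisfies
$$\|e^{\tau\Phi}w\|^2\leq C\|e^{\tau\Phi}P_\mu w\|^2
+C\|e^{\tau\Phi}w\|_{L^2(B(z,r))}^2.$$
\end{lemma}
\begin{demo}
We may assume that $w$ is smooth and real. We work in $B(z,3L)$. Since
$K\in\Cc_b^\infty$, all constants are independent of $z$.

\step{First step: integration by parts.}
Let $v=e^{\tau\Phi}w$ and $\sigma=\mu^2-1$. With a constant $N$ to be chosen,
set
$$V=K\nabla\Phi,\qquad p=V\cdot\nabla\Phi,\qquad n=N\nu\Phi,\qquad
m=n+\tfrac12\div V.$$
Expanding $P_\mu(e^{-\tau\Phi}v)$, we find
$$e^{\tau\Phi}P_\mu w-2\tau nv=Y_1-2\tau Y_2,\qquad
Y_1=\Delta_Kv+(\tau^2p+\sigma)v,\quad Y_2=V\cdot\nabla v+mv.$$
Consequently
\begin{equation}\label{cross}
-4\tau\int Y_1Y_2\leq\|e^{\tau\Phi}P_\mu w-2\tau nv\|^2.
\end{equation}
Integrating by parts, we get
\begin{align*}
-\int(\Delta_Kv)\,Y_2&=\int\mathcal B(\nabla v)-\frac12\int(\Delta_Km)\,v^2,\\
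-\int(\tau^2p+\sigma)v\,Y_2&=\int(\tau^2b-\sigma n)\,v^2,
\end{align*}
where $b=\frac12V\cdot\nabla p-np$ and, for $\eta\in\RR^d$,
$$\mathcal B(\eta)=n\,K\eta\cdot\eta
+\sum_{j,k}(K\eta)_j(\partial_jV_k)\eta_k
-\frac12\sum_{j,k}(V\cdot\nabla K_{jk})\eta_j\eta_k.$$

\step{Second step: choice of $N$ and $\nu$.}
Write $\psi=-|x-z|^2$ and $s=K\nabla\psi\cdot\nabla\psi$, so that
$V=\nu\Phi K\nabla\psi$ and $p=\nu^2\Phi^2s$. Substituting, we obtain
\begin{align*}
\mathcal B(\eta)&\geq\nu^2\Phi\,(K\nabla\psi\cdot\eta)^2
+\nu\Phi\,(NK_{\inf}-C_0)|\eta|^2,\\
b&=\nu^3\Phi^3\big(\nu s^2+\tfrac12K\nabla\psi\cdot\nabla s-Ns\big),
\end{align*}
where $C_0$ depends only on $K$ and $L$. Take $N=C_0/K_{\inf}$, so that
$\mathcal B\geq0$. Outside $B(z,r)$ we have $s\geq4K_{\inf}r^2$. We can thus
fix $\nu$ so large that $b\geq c>0$ on $B(z,3L)\setminus B(z,r)$. The functions
$b$, $n$ and $\Delta_Km$ are now bounded, and \eqref{cross} yields, for
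$\tau\geq1$,
$$4c\tau^3\|v\|^2\leq2\|e^{\tau\Phi}P_\mu w\|^2
+C\tau^3\|v\|_{L^2(B(z,r))}^2+C(\tau^2+\tau\mu^2)\|v\|^2.$$
The last term is absorbed by the left side once $\tau/(1+|\mu|)$ is large.
\end{demo}

\noindent\emph{\textbf{Proof of Proposition \ref{p-low}:}}
Fix $\zeta\in\Cc_c^\infty(B(0,3L))$ equal to $1$ on $B(0,2L)$. For $z\in Z$,
apply the lemma to $w=\zeta(\cdot-z)u$. The difference
$P_\mu w-\zeta(\cdot-z)P_\mu u$ is bounded by $C(|u|+|\nabla u|)$ and is
supported where $\Phi\leq e^{-4\nu L^2}$. Moreover, $\Phi\geq e^{-\nu L^2}$ on
$B(z,L)$, $\Phi\leq1$ everywhere, and $\gamma\geq\gamma_0$ on $B(z,r)$. With
$\kappa=e^{-\nu L^2}-e^{-4\nu L^2}>0$, we obtain
$$\int_{B(z,L)}|u|^2\leq Ce^{2\tau}\int_{B(z,3L)}\big(|P_\mu u|^2+|\gamma u|^2\big)
+Ce^{-2\kappa\tau}\int_{B(z,3L)}\big(|u|^2+|\nabla u|^2\big).$$
Summing over $z\in Z$ and using \eqref{H1} gives
$$\|u\|\leq Ce^{\tau}\big(\|P_\mu u\|+\|\gamma u\|\big)
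+Ce^{-\kappa\tau}|\mu|\,\|u\|.$$
Take $\tau=C_1(1+|\mu|)$ with $C_1$ large. The last term is then at most
$\|u\|/2$, which proves the proposition. \hfill$\square$

\section{Proof of Theorem \ref{th-log}}

We keep the notation of Section \ref{s-proof} and take $U_0\in D(A^k)$. Then
$\|\partial_t^jU\|_X\leq\|A^jU_0\|_X$ for $j\leq k$. Since
$W=\chi U+(0,\chi'u)$, it follows that
$$\int_\RR\mu^{2k}\|\widehat W(\mu)\|_X^2\,d\mu\leq CS\|U_0\|_{D(A^k)}^2.$$
We use this bound for $|\mu|>\Lambda$. For $|\mu|\leq\Lambda$, we use
\eqref{source} and \eqref{hat} with $C_\mu\leq Ce^{c\Lambda}$. This gives
$$\|U(S+1)\|_X^2\leq\frac1S\int_\RR\|W\|_X^2\,dt
\leq C\Big(\frac{e^{c\Lambda}}S+\frac1{\Lambda^{2k}}\Big)\|U_0\|_{D(A^k)}^2.$$
The choice $\Lambda=(\log S)/(2c)$ proves the theorem for $t=S+1\geq3$. For
$t\leq3$, it follows from \eqref{energy}.

\appendix
\section{Appendix: averages of translations}

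We verify the properties of the operators \eqref{op} used in Section
\ref{s-high}. The partial Fourier transform $a\mapsto\tilde a$ is an
isomorphism of $\Sc$, with its natural seminorms. By Minkowski's inequality,
\begin{equation}\label{mink}
\|\Op(a)\|_{\mathcal L(L^2)}\leq\int_{\RR^d}\sup_x|\tilde a(x,y)|\,dy.
\end{equation}
This bound is independent of $h$ and uniform on bounded subsets of $\Sc$.

Let $D_j=-ih\partial_{x_j}$. Integrating by parts in $y$, and differentiating
under the integral sign, we get
\begin{equation}\label{rule1}
\Op(a)D_j=\Op(\xi_ja),\qquad D_j\Op(a)=\Op\big((\xi_j-ih\partial_{x_j})a\big).
\end{equation}
In particular $\Op(a)$ preserves $H^2$. Next, let
$\rho\in\Cc_b^\infty(\RR^d)$ act by multiplication. By Taylor's formula,
$$\rho(x+hy)=\rho(x)+hy\cdot\nabla\rho(x)+h^2R_h(x,y),$$
where $R_h$ and each of its derivatives are $\Oc(1+|y|^2)$, uniformly in $x$
and in $h\leq1$. Since $y_j\tilde a$ is the transform of $-i\partial_{\xi_j}a$,
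\begin{equation}\label{rule2}
\rho\,\Op(a)=\Op(\rho a),\qquad
\Op(a)\,\rho=\Op\big(\rho a-ih\nabla\rho\cdot\partial_\xi a+h^2r_h\big).
\end{equation}
Here $\tilde r_h=R_h\tilde a$, so the family $(r_h)$ is bounded in $\Sc$.

Apply \eqref{rule1} and \eqref{rule2} to the three factors in
$G_h=\sum_{j,k}D_jK_{jk}D_k$, and bound the terms of order $h^2$ by
\eqref{mink}. With $g_1=\sum_{j,k}(\partial_jK_{jk})\xi_k$, we find
\begin{align*}
G_h\Op(a)&=\Op(ga)-ih\,\Op(\partial_\xi g\cdot\partial_xa+g_1a)+\Oc(h^2),\\
\Op(a)G_h&=\Op(ga)-ih\,\Op(\partial_xg\cdot\partial_\xi a+g_1a)+\Oc(h^2).
\end{align*}
The second line gives the first formula of \eqref{calc}, and the difference of
the two lines gives the other.

\begin{thebibliography}{99}

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient
conditions for the observation, control, and stabilization of waves from the
boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.

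\bibitem{Burq} N. Burq, \emph{D\'ecroissance de l'\'energie locale de
l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance
au voisinage du r\'eel}, Acta Math. 180 (1998), 1--29.

\bibitem{BJ} N. Burq and R. Joly, \emph{Exponential decay for the damped wave
equation in unbounded domains}, Commun. Contemp. Math. 18 (2016);
arXiv:1408.6054.

\bibitem{BM} N. Burq and I. Moyano, \emph{Propagation of smallness and spectral
estimates}, preprint (2021).

\bibitem{BZ} N. Burq and M. Zworski, \emph{Geometric control in the presence of
a black box}, J. Amer. Math. Soc. 17 (2004), 443--471.

\bibitem{DL} B. Dehman and G. Lebeau, \emph{Analysis of the HUM control
operator and exact controllability for semilinear waves in uniform time}, SIAM
J. Control Optim. 48 (2009), 521--550.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of
evolution equations}, Lecture Notes Series 34, Seoul National University, 1996.

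\bibitem{GJM} W. Green, B. Jaye and M. Mitkovski, \emph{Uncertainty principles
associated to sets satisfying the geometric control condition}, J. Geom. Anal.
32 (2022); arXiv:1912.05077.

\bibitem{LL} C. Laurent and M. L\'eautaud, \emph{Uniform observability
estimates for linear waves}, ESAIM Control Optim. Calc. Var. 22 (2016);
arXiv:1601.05783.

\bibitem{Leb} G. Lebeau, \emph{\'Equation des ondes amorties}, in Algebraic and
geometric methods in mathematical physics, Kluwer, 1996, 73--109.

\bibitem{LP} P.-L. Lions and T. Paul, \emph{Sur les mesures de Wigner}, Rev.
Mat. Iberoamericana 9 (1993), 553--618.

\bibitem{Miller} L. Miller, \emph{Controllability cost of conservative systems:
resolvent condition and transmutation}, J. Funct. Anal. 218 (2005), 425--444.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Exponential decay of solutions to
hyperbolic equations in bounded domains}, Indiana Univ. Math. J. 24 (1974),
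79--86.

\bibitem{Wang} R. P. T. Wang, \emph{Exponential decay for damped Klein--Gordon
equations on asymptotically cylindrical and conic manifolds},
arXiv:2004.13894.

\end{thebibliography}

\end{document}
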